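\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\re}{\operatorname{Re}}
\newenvironment{pf}[1][Proof]{\par\noindent{\bf #1.} }{\hfill$\blacksquare$\par\medskip}

\begin{document}

\title{\bf\Large A short proof of uniform well-posedness and the inviscid limit for the derivative Ginzburg--Landau equation with small data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}\footnotesize
{\bf Abstract.} Han, Wang and Guo proved that, for $n\ge3$, the cubic derivative Ginzburg--Landau equation is globally well posed, uniformly in the viscosity $\nu\in[0,1]$, for data in $M^s_{2,1}(\R^n)$, $s>3$, with small $L^2$ norm. For data in $M^4_{2,1}$ they obtained the inviscid limit with rate $\nu T$. We give a short, self-contained proof. The mass identity, integrated over a half-space, and one elementary kernel bound yield all the linear estimates, and a single multilinear estimate closes the iteration. The argument gives existence for $s\ge1/2$, unconditional uniqueness for $s\ge3/2$, and the rate $\nu T$ for $s\ge5/2$. It also gives the corresponding local results for $n=1,2$.

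\medskip
{\bf Mathematics Subject Classifications.} 35Q56, 35Q55.

\medskip
{\bf Key words and phrases.} Derivative Ginzburg--Landau equation; inviscid limit; modulation spaces; local smoothing; mass flux.
\end{quote}

\section{Introduction}

Our subject is the initial value problem for the derivative complex Ginzburg--Landau equation
\begin{align}
&u_t=(\nu+i)\Delta u+F(u),\qquad u(0,x)=u_0(x),\label{GL}\\
&F(u)=\vec\lambda_1\cdot\nabla(|u|^2u)+(\vec\lambda_2\cdot\nabla u)|u|^2+\alpha|u|^{2\delta}u.\nonumber
\end{align}
Here $u:\R^+\times\R^n\to\mathbb C$, $\R^+=[0,\infty)$, $0\le\nu\le1$, $\vec\lambda_1,\vec\lambda_2\in\mathbb C^n$, $\alpha\in\mathbb C$, and $\delta\ge1$ is an integer. At $\nu=0$ the dissipation disappears, leaving the derivative nonlinear Schr\"odinger equation
\begin{align}
v_t=i\Delta v+F(v),\qquad v(0,x)=u_0(x).\label{nls}
\end{align}
For small data, the derivative in $F$ can be recovered by local smoothing; see Kenig, Ponce and Vega \cite{KPV}, and Linares and Ponce \cite{LP} for the anisotropic form of this effect. Wang, Han and Huang \cite{WHH} combined it with the frequency-uniform decomposition and with maximal function estimates of the type used by Ionescu and Kenig \cite{IK}. They solved \eqref{nls} globally for small data in the modulation space $M^{5/2}_{2,1}$, $n\ge3$. For $\vec\lambda_2=0$, Wang \cite{W} lowered the index to $1/2$.

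The inviscid limit problem asks whether solutions of \eqref{GL} tend to those of \eqref{nls} as $\nu\to0$. For nonlinearities without derivatives see \cite{Wu,BJ,W02}, and for the derivative case in one dimension see \cite{WW,HJ}. The higher-dimensional result is due to Han, Wang and Guo \cite{HWG}. They prove the homogeneous and inhomogeneous smoothing estimates separately, the latter through a bound, uniform in $\nu$, for a singular oscillatory integral. They add Strichartz and maximal function estimates based on earlier work, and interaction estimates for the case where the derivative and the smoothing norm have different directions. The nonlinearity is then treated norm by norm, with several frequency cases. Later work of Guo and Huang \cite{GH} on the Landau--Lifshitz--Gilbert equation quotes the smoothing estimates of \cite{HWG} and obtains an inhomogeneous maximal estimate by a further decomposition of the space-time symbol.

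We show that the results of \cite{HWG} on \eqref{GL} can be reached without these steps. Our proof quotes no smoothing, Strichartz or maximal function estimate, and it never takes a Fourier transform in time.

\subsection{Main results}

We abbreviate $M^s=M^s_{2,1}$. The norm $X_s$ is that of \cite{HWG} and is recalled in \eqref{X}.

\begin{thm}\label{th1}
Let $n\ge3$ and $s\ge1/2$. There are $\varepsilon,C>0$, depending only on $n$, $s$ and $F$, with the following property. If $u_0\in M^s$ and $\|u_0\|_{M^{1/2}}\le\varepsilon$, then for every $\nu\in[0,1]$ equation \eqref{GL} has a solution $u^\nu\in C(\R^+;M^s)$ with
$$\sup_{t\ge0}\|u^\nu(t)\|_{M^s}\le C\|u_0\|_{M^s}.$$
If $s\ge3/2$, then also
$$\|u^\nu\|_{X_s}\le C\|u_0\|_{M^s},$$
and for every $T>0$, $u^\nu$ is the only solution in $C([0,T];M^{3/2})$.

If $s>1/2$, then for each $A>0$ there is $\eta>0$ such that the smallness hypothesis holds whenever $\|u_0\|_{M^s}\le A$ and $\|u_0\|_{L^2}\le\eta$.
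\end{thm}

\begin{thm}\label{th2}
In Theorem \ref{th1} let $s\ge5/2$, and let $v=u^0$ be the solution of \eqref{nls}. Then for all $T>0$ and $\nu\in[0,1]$,
$$\|u^\nu-v\|_{C([0,T];L^2)}\le\|u^\nu-v\|_{C([0,T];M^{1/2})}\le C\nu T\|u_0\|_{M^{5/2}}.$$
\end{thm}

\begin{thm}\label{th3}
For $n=1,2$, Theorems \ref{th1} and \ref{th2} hold on the time interval $[0,1]$, and $\|u_0\|_{L^2}\le\eta$ may be replaced by $\|u_0\|_{L^1}\le\eta$. If in addition $u_0\in M^s_{1,1}$, then $u^\nu\in C([0,1];M^{s-1/2}_{1,1})$, and for $s\ge5/2$,
$$\|u^\nu-v\|_{C([0,T];M^0_{1,1})}\le C\nu T\|u_0\|_{M^{5/2}_{1,1}},\qquad T\le1.$$
\end{thm}

These statements contain Theorems 1.1--1.3 of \cite{HWG}. We do not consider the separate quadratic equation also studied there.

Let us describe the proof. Put
$$L_\nu=\partial_t-(\nu+i)\Delta,\quad G_\nu(t)=e^{(\nu+i)t\Delta},\quad \mathscr A_\nu f(t)=\int_0^tG_\nu(t-\tau)f(\tau)\,d\tau.$$
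A wave $w$ with frequency near $k$ carries mass through a hyperplane $x_j=a$ at a rate of about $2k_j|w|^2$. The mass that crosses cannot exceed the initial mass plus the mass supplied by the source. This gives
\begin{align}
\|w\|_{E_k}^2\lesssim\|w(0)\|_2^2+\|w\,L_\nu w\|_{L^1_{t,x}},\label{key}
\end{align}
where $E_k$ contains the energy norm and the smoothing norms in all directions. Three things follow from the form of \eqref{key}.
\begin{itemize}
\item Its right side singles out no direction, so no interaction estimates are needed.
\item Applied to an adjoint solution, it replaces the $TT^*$ argument, whose absence for the semigroup $G_\nu$ is the obstacle identified in \cite{HWG}. The maximal and Strichartz estimates, with and without a source, reduce to one kernel bound.
\item The nonlinearity enters only through the integral of a product, to which we apply H\"older's inequality.
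\end{itemize}

The ingredients have a history. The derivation of smoothing from a local conservation law goes back to Kato \cite{Kato}. Planchon and Vega \cite{PV} obtain Schr\"odinger smoothing by integration by parts on a half-space. Marzuola, Metcalfe and Tataru \cite{MMT} use frequency-localized multiplier estimates with the source in a dual space. Ifrim and Tataru \cite{IT} use density-flux identities on unit frequency scales, and bound a cubic term by two bilinear estimates. The pairing of smoothing and maximal norms in \eqref{bil}, and the reduction of a maximal estimate to a kernel bound, are standard; cf.\ \cite{IK,WHH,GH}. Our contribution is to observe that \eqref{key} holds uniformly in $\nu$ and to organize the whole proof around it.

Section 2 proves \eqref{key}, and Section 3 completes the linear theory. Sections 4, 5 and 6 contain the proofs of Theorems \ref{th1}, \ref{th2} and \ref{th3}, respectively.

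\subsection{Notation}

We write $\jb{x}=1+|x|$ and $\|\cdot\|_p=\|\cdot\|_{L^p(\R^n)}$. The constant in $\lesssim$ never depends on $\nu$, on the frequencies, or on the time interval $I$, which is $[0,T]$ or $\R^+$. The \emph{spectrum} of a function is the support of its Fourier transform in $x$.

We treat time as a coordinate, $x_0=t$. For $0\le j\le n$, the norm $L^{p,q}_j$ on $I\times\R^n$ is the $L^p$ norm in $x_j$ of the $L^q$ norm in the other $n$ variables. Thus $L_0^{p,q}=L^p_tL^q_x$.

Let $\{\sigma_k\}_{k\in\Z^n}$ be a smooth partition of unity with $\operatorname{supp}\sigma_k\subset k+[-1,1]^n$ and with derivatives of each order bounded uniformly in $k$. Put $\Box_k=\mathscr F^{-1}\sigma_k\mathscr F$. The modulation spaces of Feichtinger \cite{Fei} have the norms
$$\|f\|_{M^s_{p,1}}=\sum_k\jb{k}^s\|\Box_kf\|_p .$$
Following \cite{HWG}, set
\begin{align}
&\rho_1(u)=\sum_{j=1}^n\sum_{k:\,|k_j|>4}\jb{k_j}^{s-1/2}\|\Box_ku\|_{L_j^{\infty,2}},\qquad
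\rho_2(u)=\sum_{j=1}^n\sum_k\|\Box_ku\|_{L_j^{2,\infty}},\nonumber\\
&\rho_3(u)=\sum_k\jb{k}^{s-3/2}\|\Box_ku\|_{L^\infty_tL^2_x\cap L^3_tL^6_x},\nonumber\\
&\|u\|_{X_s}=\sum_{l=1}^3\sum_{\beta=0,1}\sum_{j=1}^n\rho_l(\partial_j^\beta u).\label{X}
\end{align}

Fix $\chi\in C_c^\infty((-2,2)^n)$ equal to $1$ on $[-1,1]^n$, and let $P_k=\mathscr F^{-1}\chi(\cdot-k)\mathscr F$, so that $P_k\Box_k=\Box_k$. The kernels of $\Box_k$ and $P_k$ are bounded in $L^1\cap L^\infty$, and that of $\partial_jP_k$ has $L^1$ norm $O(\jb{k})$. Hence $\|\Box_kf\|_q\lesssim\|\Box_kf\|_p$ for $p\le q$. All our space-time norms are invariant under translations in $x$, so in each of them Minkowski's inequality gives
\begin{align}
\|\Box_kf\|+\|P_kf\|\lesssim\|f\|,\qquad\|\partial_j\Box_kf\|\lesssim\jb{k}\|\Box_kf\|\quad(1\le j\le n).\label{mult}
\end{align}

Since $\|\Box_af\,\Box_bg\|_2\lesssim\|\Box_af\|_2\|\Box_bg\|_2$ and $\jb{a+b}^r\le\jb{a}^r\jb{b}^{|r|}$, expanding both factors gives
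\begin{align}
\|fg\|_{M^r}\lesssim\|f\|_{M^r}\|g\|_{M^s},\qquad|r|\le s.\label{prod}
\end{align}
Taking $r=s-1$, we see that for $s\ge1/2$ the map
\begin{align}
F(u)=\big((2\vec\lambda_1+\vec\lambda_2)\cdot\nabla u\big)|u|^2+(\vec\lambda_1\cdot\nabla\bar u)u^2+\alpha|u|^{2\delta}u\label{F}
\end{align}
is continuous from $M^s$ to $M^{s-1}$. A \emph{solution} of \eqref{GL} is a function $u\in C(I;M^{1/2})$ satisfying $u=G_\nu(t)u_0+\mathscr A_\nu F(u)$.

\section{Anisotropic smoothing from the mass identity}

For $k\in\Z^n$ and any measurable $w$ on $I\times\R^n$, define
$$\|w\|_{E_k}=\max\Big\{\|w\|_{L_0^{\infty,2}},\ \max_{1\le j\le n,\ |k_j|>4}|k_j|^{1/2}\|w\|_{L_j^{\infty,2}}\Big\},$$
where an empty maximum is zero. We recall Bernstein's inequality \cite[Chapter 11]{Boas}: if $h:\R\to\mathbb C$ is bounded and has spectrum in $[-b,b]$, then $\|h'\|_\infty\le b\|h\|_\infty$.

\begin{lem}\label{flux}
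Let $n\ge1$, and let $w\in C^1([0,T];L^2)$ have spectrum in $k+[-2,2]^n$. Then
$$\|w\|_{E_k}^2\le5R,\qquad R:=\tfrac12\|w(0)\|_2^2+\|w\,L_\nu w\|_{L^1_{t,x}}.$$
\end{lem}

\begin{pf}
Since its spectrum is bounded, $w\in C^1([0,T];H^m)$ for every $m$. This justifies the integrations below and shows that $\|w\|_{E_k}<\infty$. With $J=\re((\nu+i)\bar w\nabla w)$ we have
\begin{align}
\tfrac12\partial_t|w|^2+\nu|\nabla w|^2=\operatorname{div}J+\re(\bar w\,L_\nu w).\label{mass}
\end{align}
Integration over $[0,t]\times\R^n$ gives
\begin{align}
\tfrac12\|w(t)\|_2^2+\nu\int_0^t\|\nabla w\|_2^2\,d\tau\le R,\qquad 0\le t\le T,\label{energy}
\end{align}
which bounds the $L_0^{\infty,2}$ norm.

Now let $|k_j|\ge5$ and integrate \eqref{mass} over $[0,T]\times\{x_j<a\}$. The final mass and the dissipation contribute at most $R$, by \eqref{energy}. The initial mass and the source contribute at most $R$ in absolute value. Hence, on $\Sigma_a=[0,T]\times\{x_j=a\}$,
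$$\Big|\int_{\Sigma_a}J_j\Big|\le2R.$$
On the other hand,
$$J_j=-k_j|w|^2+\re\big((\nu+i)\bar w\,(\partial_j-ik_j)w\big).$$
Put $B=\|w\|_{L_j^{\infty,2}}$. The pairing of $e^{-ik_jx_j}w$ with a unit vector of $L^2([0,T]\times\R^{n-1})$ is a function of $x_j$, bounded by $B$, with spectrum in $[-2,2]$. Bernstein's inequality therefore gives $\|(\partial_j-ik_j)w\|_{L_j^{\infty,2}}\le2B$. As $|\nu+i|\le\sqrt2$, we obtain
$$|k_j|\int_{\Sigma_a}|w|^2\le2R+2\sqrt2\,B^2\le 2R+\tfrac35|k_j|B^2.$$
Taking the supremum over $a$ yields $|k_j|B^2\le5R$.
\end{pf}

We measure maximal functions and sources in the norms
$$\|w\|_W=\max_{0\le j\le n}\|w\|_{L_j^{2,\infty}},\qquad
\|f\|_{N_k}=\sup\big\{\|fw\|_{L^1_{t,x}}:\|w\|_{E_k}\le1\big\}.$$
The supremum is over all measurable $w$, with no condition on the spectrum. Each of $E_k$, $W$, $N_k$ depends only on the modulus of the function and is monotone in it. Clearly $\|f\|_{N_k}\le\|f\|_{L^1_tL^2_x}$.

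\begin{lem}\label{holder}
For all $a,k\in\Z^n$,
\begin{align}
\|fg\|_{L^2_{t,x}}&\lesssim\jb{a}^{-1/2}\|f\|_{E_a}\|g\|_W,\label{bil}\\
\|fgh\|_{N_k}&\lesssim\jb{k}^{-1/2}\jb{a}^{-1/2}\|f\|_{E_a}\|g\|_W\|h\|_W.\label{tri}
\end{align}
\end{lem}

\begin{pf}
For every $j$ we have $\|fg\|_{L^2_{t,x}}\le\|f\|_{L_j^{\infty,2}}\|g\|_{L_j^{2,\infty}}$. Take $j=0$ if all $|a_l|\le4$, and otherwise take $j$ with $|a_j|$ largest. This proves \eqref{bil}. For \eqref{tri}, write $\|fghw\|_{L^1_{t,x}}\le\|fg\|_{L^2_{t,x}}\|wh\|_{L^2_{t,x}}$ and apply \eqref{bil} twice.
\end{pf}

\section{Maximal and Strichartz estimates with $\Box_k$-decomposition}

The component $j=0$ of $W$ is the Strichartz norm $L^2_tL^\infty_x$, and the others are maximal function norms. We estimate them together. Let $K_k(t,\cdot)$ be the convolution kernel of $G_\nu(t)P_k$,
$$K_k(t,x)=(2\pi)^{-n}\int e^{ix\cdot\xi}e^{-(\nu+i)t|\xi|^2}\chi(\xi-k)\,d\xi\qquad(t\ge0),$$
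and let $K_k=0$ for $t<0$.

\begin{lem}\label{kernel}
If $n\ge3$, then $\|K_k\|_{L_j^{1,\infty}}\lesssim\jb{k}$ for $0\le j\le n$.
\end{lem}

\begin{pf}
Clearly $|K_k|\lesssim1$. The kernel $(4\pi(\nu+i)t)^{-n/2}e^{-|x|^2/(4(\nu+i)t)}$ of $G_\nu(t)$ has modulus at most $(4\pi t)^{-n/2}$, and the kernel of $P_k$ is bounded in $L^1$. Thus
\begin{align}
|K_k(t,x)|\lesssim\jb{t}^{-n/2}\le\jb{t}^{-3/2},\label{k1}
\end{align}
which settles $j=0$. Let $j\ge1$. The sixth derivative in $\xi_j$ of $e^{-(\nu+i)t|\xi|^2}\chi(\xi-k)$ is $O(\jb{t}^6\jb{k}^6)$. Integration by parts gives the same bound for $x_j^6K_k$, so
\begin{align}
|K_k(t,x)|\lesssim\jb{t}^6\big(1+|x_j|/\jb{k}\big)^{-6}.\label{k2}
\end{align}
Multiplying \eqref{k1} to the power $4/5$ by \eqref{k2} to the power $1/5$, we get $|K_k|\lesssim(1+|x_j|/\jb{k})^{-6/5}$. The integral of this bound in $x_j$ is $O(\jb{k})$.
\end{pf}

\begin{prop}\label{lin}
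Let $n\ge3$, and let $w\in C^1([0,T];L^2)$ have spectrum in $k+[-1,1]^n$. Then
$$\|w\|_{S_k}:=\|w\|_{E_k}+\jb{k}^{-1/2}\|w\|_W\lesssim\|w(0)\|_2+\|L_\nu w\|_{N_k}.$$
\end{prop}

\begin{pf}
Call the right side $D$. Lemma \ref{flux} gives $\|w\|_{E_k}^2\lesssim D^2+D\|w\|_{E_k}$. Since $\|w\|_{E_k}$ is finite, $\|w\|_{E_k}\lesssim D$.

Fix $0\le j\le n$ and $g\in C_c^\infty((0,T)\times\R^n)$ with $\|g\|_{L_j^{2,1}}\le1$. Let $z=\mathscr A_\nu P_kg$, which is the space-time convolution $K_k*g$. By Young's inequality and Lemma \ref{kernel},
$$\|z\|_{L_j^{2,\infty}}\le\|K_k\|_{L_j^{1,\infty}}\|g\|_{L_j^{2,1}}\lesssim\jb{k}.$$
We have $z(0)=0$ and $L_\nu z=P_kg$, so Lemma \ref{flux} and \eqref{mult} give
\begin{align}
\|z\|_{E_k}^2\lesssim\|z\,P_kg\|_{L^1_{t,x}}\le\|z\|_{L_j^{2,\infty}}\|P_kg\|_{L_j^{2,1}}\lesssim\jb{k}.\label{z}
\end{align}
The reflection $h^\sharp(t,x)=h(T-t,-x)$ preserves $E_k$ and $L_j^{2,1}$. Using $P_kw=w$, and then integrating by parts with $z^\sharp(T)=0$, we find
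\begin{align*}
\iint w\,g^\sharp=\iint w\,(P_kg)^\sharp&=\iint w\,\big(-\partial_t-(\nu+i)\Delta\big)z^\sharp\\
&=\int w(0)z^\sharp(0)\,dx+\iint(L_\nu w)\,z^\sharp.
\end{align*}
By \eqref{z}, the modulus of the last expression is at most $D\|z\|_{E_k}\lesssim\jb{k}^{1/2}D$. Taking the supremum over $g$, we conclude from the converse of H\"older's inequality that $\|w\|_{L_j^{2,\infty}}\lesssim\jb{k}^{1/2}D$.
\end{pf}

For $s\ge0$ define
$$\|u\|_{Z^s}=\sum_k\jb{k}^s\|\Box_ku\|_{S_k},\qquad\|f\|_{N^s}=\sum_k\jb{k}^s\|\Box_kf\|_{N_k},$$
and let $Z^s=Z^s(I)$ be the space of $u\in C(I;L^2)$ with finite norm. For such $u$ the series $\sum_k\Box_ku$ converges in $M^s$ uniformly in $t$, so $u\in C(I;M^s)$. Moreover,
\begin{align}
\sup_{t\in I}\|u(t)\|_{M^s}\le\|u\|_{Z^s},\qquad\|f\|_{N^s}\le\int_I\|f(t)\|_{M^s}\,dt.\label{emb}
\end{align}
If $f\in C(I;M^r)$ for some real $r$, then Proposition \ref{lin} applies to each $\Box_k(G_\nu(t)u_0+\mathscr A_\nu f)$. Summing over $k$, and letting $T\to\infty$ if $I=\R^+$, we obtain
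\begin{align}
\|G_\nu(t)u_0+\mathscr A_\nu f\|_{Z^s}\le C_0\big(\|u_0\|_{M^s}+\|f\|_{N^s}\big),\label{linear}
\end{align}
with $C_0$ independent of $s$, $\nu$ and $I$.

\section{Global well-posedness for $n\ge3$}

\begin{lem}\label{multi}
Let $m\ge3$, $s\ge1/2$, $\beta\in\{0,1\}$, $1\le j\le n$ and $u_1,\dots,u_m\in Z^s$. Then
$$\|(\partial_j^\beta u_1)u_2\cdots u_m\|_{N^s}\lesssim\sum_{p=1}^m\|u_p\|_{Z^s}\prod_{l\ne p}\|u_l\|_{Z^{1/2}}.$$
The same holds if any of the factors on the left are conjugated.
\end{lem}

\begin{pf}
Expand each $u_l$ as $\sum_{a_l\in\Z^n}\Box_{a_l}u_l$. By \eqref{prod}, the resulting series for the product converges absolutely in $M^{s-1}$, uniformly in $t$. Consider one term $v_1\cdots v_m$, where $v_l$ is $\Box_{a_l}u_l$ with its derivative or conjugation, if any. Put $c_l=\|\Box_{a_l}u_l\|_{S_{a_l}}$ and choose $p$ with $|a_p|$ largest. By \eqref{mult}, the definition of $S_{a_l}$ and the bound $\|\Box_af\|_\infty\lesssim\|\Box_af\|_2$,
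$$\prod_l\|v_l\|_{S_{a_l}}\lesssim\jb{a_p}\prod_lc_l,\qquad
\|v_l\|_W+\|v_l\|_{L^\infty_{t,x}}\lesssim\jb{a_l}^{1/2}\|v_l\|_{S_{a_l}}.$$
Apply \eqref{tri} with $v_p$ in $E_{a_p}$ and two other factors in $W$, and put any remaining factors in $L^\infty_{t,x}$. This gives
\begin{align}
\|\Box_k(v_1\cdots v_m)\|_{N_k}\lesssim\jb{k}^{-1/2}\prod_{l=1}^m\jb{a_l}^{1/2}c_l.\label{piece}
\end{align}
The left side vanishes unless $|k-\sum_l\pm a_l|_\infty\le m+1$, the signs being fixed by the conjugations. There are $O(1)$ such $k$, and they satisfy $\jb{k}\lesssim\jb{a_p}$. Since $s\ge1/2$,
$$\sum_k\jb{k}^s\|\Box_k(v_1\cdots v_m)\|_{N_k}\lesssim\jb{a_p}^sc_p\prod_{l\ne p}\jb{a_l}^{1/2}c_l.$$
Summation over $a_1,\dots,a_m$ finishes the proof.
\end{pf}

\begin{pf}[Proof of Theorem \ref{th1}]
Apply Lemma \ref{multi} to the terms of \eqref{F} and to their differences. There is $C_1=C_1(n,s,F)$ such that, for $r\in\{1/2,s\}$ and $\|u\|_{Z^{1/2}},\|v\|_{Z^{1/2}}\le\kappa\le1$,
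$$\|F(u)\|_{N^r}\le C_1\kappa^2\|u\|_{Z^r},\qquad\|F(u)-F(v)\|_{N^{1/2}}\le C_1\kappa^2\|u-v\|_{Z^{1/2}}.$$
If $s\ge5/2$, we choose $C_1$ so that $r=5/2$ is allowed as well. Fix $\kappa\in(0,1]$ with $C_0C_1\kappa^2\le1/2$, and put $\varepsilon=\kappa/(4C_0)$. On the ball of radius $\kappa$ in $Z^{1/2}(I)$, for any $I$, we then have
\begin{align}
C_0\|F(u)\|_{N^r}\le\tfrac12\|u\|_{Z^r},\qquad C_0\|F(u)-F(v)\|_{N^{1/2}}\le\tfrac12\|u-v\|_{Z^{1/2}}.\label{half}
\end{align}

\emph{Existence.} Let $I=\R^+$ and
$$\mathcal B=\{u\in Z^s:\ \|u\|_{Z^{1/2}}\le\kappa,\ \|u\|_{Z^s}\le2C_0\|u_0\|_{M^s}\},$$
with the metric of $Z^{1/2}$. This space is complete. Indeed, a Cauchy sequence converges in $L^\infty_tL^2_x$, so each frequency piece converges uniformly in $(t,x)$, and Fatou's lemma applies to the norms. Let $\mathscr Tu=G_\nu(t)u_0+\mathscr A_\nu F(u)$. For $u,v\in\mathcal B$, \eqref{linear} and \eqref{half} give
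$$\|\mathscr Tu\|_{Z^r}\le C_0\|u_0\|_{M^r}+\tfrac12\|u\|_{Z^r},\qquad\|\mathscr Tu-\mathscr Tv\|_{Z^{1/2}}\le\tfrac12\|u-v\|_{Z^{1/2}}.$$
Thus $\mathscr T$ is a contraction of $\mathcal B$. Its fixed point $u^\nu$ lies in $C(\R^+;M^s)$ and satisfies
\begin{align}
\sup_{t\ge0}\|u^\nu(t)\|_{M^r}\le\|u^\nu\|_{Z^r}\le2C_0\|u_0\|_{M^r}\label{bound}
\end{align}
for each of the above values of $r$.

\emph{The bound in $X_s$.} By H\"older's inequality,
$$\|w\|_{L^3_tL^6_x}\le\|w\|_{L^\infty_tL^2_x}^{1/3}\|w\|_{L^2_tL^\infty_x}^{2/3}\le\jb{k}^{1/3}\|w\|_{S_k}.$$
Using \eqref{mult} for the derivative, we see that the $k$-th terms of $\rho_l(\partial_j^\beta u)$, $l=1,2,3$, are at most $C\|\Box_ku\|_{S_k}$ times $\jb{k}^s$, $\jb{k}^{3/2}$ and $\jb{k}^{s-1/6}$, respectively, when $s\ge3/2$. Hence $\|u\|_{X_s}\lesssim\|u\|_{Z^s}$, and \eqref{bound} applies.

\emph{Uniqueness.} Let $u\in C([0,T];M^{3/2})$ be any solution with datum $u_0$. Then $F(u)\in C([0,T];M^{1/2})$. By \eqref{emb} and the triangle inequality, the function
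$$H(\tau)=\kappa/4+C_0\|1_{[0,\tau]}F(u)\|_{N^{1/2}}$$
is finite and continuous on $[0,T]$, with $H(0)=\kappa/4$. By \eqref{linear}, $\|u\|_{Z^{1/2}([0,\tau])}\le H(\tau)$. So $H(\tau)\le\kappa$ implies $H(\tau)\le3\kappa/4$, by \eqref{half}. Continuity gives $H(T)\le\kappa$. Now \eqref{linear} and \eqref{half} on $[0,T]$ yield $\|u-u^\nu\|_{Z^{1/2}}\le\frac12\|u-u^\nu\|_{Z^{1/2}}$, so $u=u^\nu$.

\emph{Smallness in $L^2$.} Let $s>1/2$. Splitting the sum over $k$ at $\jb{k}=\Lambda\ge1$ gives
\begin{align}
\|u_0\|_{M^{1/2}}\le C\Lambda^{n+1/2}\|u_0\|_p+\Lambda^{1/2-s}\|u_0\|_{M^s},\qquad p=1,2.\label{small}
\end{align}
Choose $\Lambda$ with $\Lambda^{1/2-s}A\le\varepsilon/2$, and then $\eta$ with $C\Lambda^{n+1/2}\eta\le\varepsilon/2$.
\end{pf}

\section{The limit $\nu\to0$}

\begin{pf}[Proof of Theorem \ref{th2}]
Since $L_\nu v=F(v)-\nu\Delta v$, we have
\begin{align}
u^\nu-v=\mathscr A_\nu\big(F(u^\nu)-F(v)+\nu\Delta v\big).\label{diff}
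\end{align}
Both solutions lie in the ball of radius $\kappa$ in $Z^{1/2}([0,T])$. On this interval, \eqref{linear}, \eqref{half} and \eqref{emb} give
$$\|u^\nu-v\|_{Z^{1/2}}\le\tfrac12\|u^\nu-v\|_{Z^{1/2}}+C_0\nu T\sup_t\|\Delta v(t)\|_{M^{1/2}}.$$
By \eqref{bound} with $r=5/2$, the last term is at most $C\nu T\|u_0\|_{M^{5/2}}$. Absorb the first term on the right and apply \eqref{emb}.
\end{pf}

\section{Local results for $n=1,2$}

\begin{pf}[Proof of Theorem \ref{th3}]
The assumption $n\ge3$ entered only through Lemma \ref{kernel}. For $I\subset[0,1]$ only the values of $K_k$ with $t\le1$ are used, and there the lemma follows from \eqref{k2} alone, in every dimension. Hence Theorems \ref{th1} and \ref{th2} hold on $[0,1]$. Smallness in $L^1$ suffices by \eqref{small} with $p=1$. (In its local result, \cite{HWG} uses $\sum_k\jb{k}^{s-1}\|\Box_ku\|_{L^\infty_tL^2_x}$ in place of $\rho_3$. By \eqref{mult}, the resulting norm is also dominated by $Z^s$.)

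Now let $u_0\in M^s_{1,1}\subset M^s$. For $I\subset[0,1]$, \eqref{bil} gives
$$\|fgh\|_{L^1_{t,x}}\le\|fg\|_{L^2_{t,x}}\|h\|_{L^2_{t,x}}\lesssim\jb{a}^{-1/2}\|f\|_{E_a}\|g\|_W\|h\|_{L^\infty_tL^2_x}.$$
Using this in place of \eqref{tri}, we obtain \eqref{piece} with $\jb{k}^{-1/2}\|\cdot\|_{L^1_{t,x}}$ in place of $\|\cdot\|_{N_k}$. So Lemma \ref{multi} holds with $L^1_tM^{s-1/2}_{1,1}$ in place of $N^s$, and for $1/2\le r\le s$,
\begin{align}
\|F(u^\nu)\|_{L^1_tM^{r-1/2}_{1,1}}\lesssim\|u^\nu\|_{Z^r},\quad\|F(u^\nu)-F(v)\|_{L^1_tM^0_{1,1}}\lesssim\|u^\nu-v\|_{Z^{1/2}}.\label{L1}
\end{align}

The operators $G_\nu(t)$, $0\le t\le1$, are uniformly bounded on every $M^r_{1,1}$. Indeed, $e^{\nu t\Delta}$ is a contraction on $L^1$. The substitution $\xi\mapsto\xi+k$ shows that the $L^1$ norm of the kernel of $e^{it\Delta}P_k$ does not depend on $k$, and for $k=0$ these kernels form a bounded set of Schwartz functions. The semigroup is also strongly continuous on $M^r_{1,1}$, because $\Delta$ is bounded on $L^1$ functions with spectrum in a fixed cube.

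The integral equation, \eqref{L1} and \eqref{bound} now show that $u^\nu\in C([0,1];M^{s-1/2}_{1,1})$. For $s\ge5/2$ they also give $\sup_{t\le1}\|v(t)\|_{M^2_{1,1}}\lesssim\|u_0\|_{M^{5/2}_{1,1}}$. Finally, by \eqref{diff}, \eqref{L1} and the estimate of Section 5,
\begin{align*}
\|u^\nu-v\|_{C([0,T];M^0_{1,1})}&\lesssim\|u^\nu-v\|_{Z^{1/2}([0,T])}+\nu T\sup_{t\le1}\|v(t)\|_{M^2_{1,1}}\\
&\lesssim\nu T\|u_0\|_{M^{5/2}_{1,1}}.
\end{align*}
This completes the proof.
\end{pf}

\end{document}
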